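\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
 {1.75ex \@plus.5ex \@minus.2ex}{-.4em}{\normalfont\bfseries}}
\makeatother
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\bG}{\mathbf G}
\newcommand{\bD}{\mathbf D}
\newcommand{\bM}{\mathbf M}
\newcommand{\be}{\mathbf e}
\newcommand{\fA}{\mathfrak A}
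\newcommand{\fS}{\mathfrak S}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{\textbf{A sharp criterion for finite flat models of torsion bundles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
Let $C_K$ be a smooth curve over a complete discretely valued field $K$ with
algebraically closed residue field of characteristic $p$.
For $r>2$ prime to $p$, Chiodo proved that $\Pic_{C_K}[r]$ extends to a finite flat
group scheme exactly when $C_K$ is semistable and any two circuits of its dual graph
share a signed number of edges divisible by $r$.
We extend this criterion to orders $r$ divisible by $p$.
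For every $K$ of characteristic $0$ with $p\ge5$, we find the exact set of integers $r$
for which it is true. For instance, it is true for $r=p$ if and only if $p>6e+1$, where
$e$ is the absolute ramification index of $K$.
The main step is an optimal $p$-adic form of Raynaud's semistability criterion,
valid for abelian varieties of any dimension and with no tameness assumption.
\end{quote}

\section{Introduction}
\subsection{Finite flat models of $\Pic_{C_K}[r]$ for arbitrary $r$.}\label{sect:question}
Let $R$ be a complete discrete valuation ring with field of fractions $K$ and
algebraically closed residue field of characteristic $p>0$.
Let $C_K$ be a smooth curve of genus $g\ge2$, and let $r$ be a positive integer.
Consider the two conditions below.
\begin{enumerate}
\item[(A)] The group scheme $\Pic_{C_K}[r]$ extends to a finite flat group scheme over $R$.
\item[(B)] The curve $C_K$ has a semistable minimal regular model, and in the dual graph
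of its special fibre any two circuits share a signed number of edges divisible by $r$.
\end{enumerate}
Chiodo \cite[\S5]{Ch} showed that (A) and (B) are equivalent if $r>2$ and $p\nmid r$.
In that case a finite flat model is \'etale, and it is the N\'eron model.
When $p$ divides $r$, there may be many finite flat models, and they
need not map to the N\'eron model of the jacobian.
We ask for which $r$ the equivalence survives.

\subsection{The answer in terms of the ramification of $K$.}\label{sect:answer}
Write $r=p^nr'$ with $p\nmid r'$. Let $e$ be the absolute ramification index of $K$, and set
\[
\delta=\frac{e}{p^{n-1}(p-1)},\qquad\qquad
\tau_p=\begin{cases}
\frac16 &\text{if $p\equiv1 \bmod 6$ or $p=3$,}\\[2pt]
\frac16\bigl(1+\frac1p\bigr)&\text{if $p\equiv5 \bmod 6$,}\\[2pt]
\frac18&\text{if $p=2$.}
\end{cases}
\]
We put $\delta=\infty$ if $n=0$ or $\cha(K)=p$.
We call $r$ \emph{admissible for $K$} in each of the following three cases:
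\begin{equation}\label{eq:adm}
r'\ge3;\qquad\qquad r'=2\ \text{ and }\ \delta<\tfrac12;\qquad\qquad
r'=1\ \text{ and }\ \delta<\tau_p .
\end{equation}

\begin{thm}\label{thm:main}
If $r$ is admissible for $K$, then {\rm(A)} and {\rm(B)} are equivalent for every $C_K$.

Conversely, assume $\cha(K)=0$ and $p\ge5$. If $r$ is not admissible for $K$, then
some curve of genus $2$ over $K$ satisfies {\rm(A)} and is not semistable.
\end{thm}

The two halves are Corollary \ref{cor:curves} and Proposition \ref{pro:sharp}.
We do not claim that $\tau_2$ and $\tau_3$ are optimal; see Remark \ref{rem:small}.

\subsection{The problem in terms of abelian varieties.}
The implication from (B) to (A) is known for all $r$. Indeed, Mehidi \cite[\S3]{Me}
proved that (B) holds if and only if the $r$-torsion of the N\'eron model of the
jacobian is finite and flat. Arbitrary finite flat models are also understood once
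semistability is assumed: see Gunton \cite{Gu}, who extends work of Kim and Marshall.
The difficulty is to show that (A) forces semistability.
If $r'\ge3$, this is Raynaud's criterion \cite[IX, 4.7]{SGA7}.

For $r=p^n$, it is a form of a question of Katz (see \cite[\S1]{Liu}).
Let $A_K$ be an abelian variety, and let $e_L$ be the absolute ramification index of an
extension $L$ over which $A_K$ is semistable.
For potentially good reduction, Conrad \cite{Co} proved that a finite flat model of
$A_K[p]$ forces good reduction if $e_L<p-1$. Liu \cite{Liu} proved the same for
$A_K[p^n]$ when $n$ is large in terms of $e_L$, hence in terms of $e$ and $\dim A_K$.
Bondarko \cite[Thm.~A]{Bo} gave a criterion for semistability with an explicit $n$,
of size at least about $2\log_p e_L$, under an additional hypothesis on the tangent
space of the model.

In these results the level depends on $L$, whose degree is unbounded as the dimension
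grows. Theorem \ref{thm:ab} shows that a finite flat model of $A_K[r]$ forces
semistability whenever $r$ is admissible. Thus, for $p\ge5$, we obtain the exact level
needed over each field $K$, and the worst case already occurs among elliptic curves.

\subsection{Comparing two models via a filtration.}
Over $\Ocal_L$, the group scheme under study has two models. One is the $p^n$-torsion
of a $p$-divisible group $\cG$, and the other comes from $R$. The Rees construction joins them in
a family of group schemes. Applying to this family the prismatic Dieudonn\'e functor of
Ansch\"utz and Le Bras \cite{ALB}, we get a filtration by lattices $D^j$ on the Dieudonn\'e
module $D$ of the special fibre of $\cG$. We then compare two estimates, where $d=[L:K]$.

On the one hand, since the second model is defined over $R$, the action of $\Gal(L/K)$
is tied to the filtration. Tame characters determine its jumps modulo $d$, and wild
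inertia produces an operator that shifts it by $d/p$.
On the other hand, the periods of $\cG$ show that a whole layer of $D$ lies between the
indices $-d\delta$ and $d\delta$:
\[
D^{>d\delta}\subseteq p\,D^{-d\delta}.
\]
If $\delta$ is small, the two estimates exclude wild inertia and force the tame
eigenvalues to be close to $1$. The number $6$ appears because every root of unity of
order other than $1$ or $6$ has a conjugate with real part at most $0$.

\subsection{Structure of the paper.}
Section \ref{sect:term} contains our conventions, and Section \ref{sect:dieu} the
Dieudonn\'e theory that we use. The filtration is built in Section \ref{sect:fil} and bounded in
Section \ref{sect:per}. Section \ref{sect:group} derives Theorem \ref{thm:main}, including the
examples. An elementary lemma on interpolation is postponed to Section \ref{sect:lemma}.

\section{Terminology}\label{sect:term}
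\subsection{Context.}
We keep $R$, $K$, $p$, $e$, $r=p^nr'$, and $\delta$ as in the introduction.
We write $k$ for the residue field and $W$ for $W(k)$. Square brackets denote
Teichm\"uller representatives. Since $k$ is algebraically closed, every finite extension of $K$ is totally ramified.
Curves over $K$ are smooth, projective, and geometrically connected.

\subsection{Models.}
All group schemes are commutative. A \emph{model} of a finite group scheme over $K$ is a
finite flat group scheme over $R$ with that generic fibre.
The existence of a model passes to products, to subgroups (by schematic closure), and to quotients.

\subsection{Graphs.}\label{sect:graphs}
Let $\Gamma$ be the dual graph of the special fibre of a semistable minimal regular model.
We give $C_1(\Gamma,\ZZ)$ the inner product for which the edges are orthonormal.
The \emph{signed number of edges} shared by two oriented circuits, possibly equal, is their inner product.
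The circuits generate $H_1(\Gamma,\ZZ)$, and the inner product on this group is the
monodromy pairing of the jacobian \cite[IX, \S12]{SGA7}.
Moreover, a curve of genus $g\ge2$ is semistable if and only if its jacobian is \cite[Thm.~2.4]{DM}.
So (B) says that the jacobian is semistable and that $r$ divides its monodromy pairing.

\section{Dieudonn\'e modules over prisms}\label{sect:dieu}
In Sections \ref{sect:dieu}--\ref{sect:per} we assume $\cha(K)=0$ and $n\ge1$. We fix a
Galois extension $L/K$ of degree $d$, with group $\Delta$ and uniformiser $\pi$.
We let $C$ be a completed algebraic closure of $L$, normalise the valuation by $v(\pi)=1$, and set
\[
\eta=d\delta=v(\zeta_{p^n}-1).
\]

\subsection{The functor.}\label{sect:functor}
All our prisms $(A,I)$, in the sense of \cite{BS}, are bounded and $p$-torsion free.
We write $\varphi$ for the Frobenius lift. Whenever we adjoin a variable, $\varphi$ raises it to the $p$th power.

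To a $p$-divisible group $\cG$ over $A/I$ one attaches a finite projective $A$-module $M_A(\cG)$,
of rank the height of $\cG$, with a $\varphi$-linear endomorphism $F$.
This functor is contravariant and exact, and it commutes with base change along maps of prisms
\cite[\S4.6, in particular Prop.~4.6.5]{ALB}.
For $(A,I)=(W,p)$ it is the classical Dieudonn\'e module, up to a Frobenius twist \cite[\S4.3]{ALB}.
If $A/I$ is quasi-syntomic, for instance regular, then $I$ kills the cokernel of
$F\colon\varphi^*M_A(\cG)\to M_A(\cG)$. If moreover $I=(p)$, we set $V=pF^{-1}$.

By a theorem of Raynaud \cite[Thm.~3.1.1]{BBM}, a finite locally free group scheme $G$
of $p$-power order over a local ring embeds in a $p$-divisible group $\cG$.
We only apply the functor to pullbacks of such group schemes. As in \cite[\S2.3]{Ki}, we set
\begin{equation}\label{eq:res}
M_A(G)=\coker\bigl(f\colon M_A(\cG/G)\to M_A(\cG)\bigr).
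\end{equation}
Two embeddings are compared through the diagonal one, so exactness shows that $M_A(G)$ is well
defined and functorial. It commutes with base change, it inherits $F$ and $V$, and
$M_A(\cG[p^n])=M_A(\cG)/p^n$.
The map $f$ becomes invertible after inverting $p$. Hence it remains injective after
tensoring with any $p$-torsion free $A$-algebra.

\subsection{Breuil--Kisin modules.}\label{sect:BK}
The following is needed only for the examples. Let $\fS=W[[u]]$, and let $\Xi(u)$ be the
Eisenstein polynomial of $\pi$ over $W$. The functor $M_\fS$ is an antiequivalence from finite flat
group schemes of $p$-power order over $\Ocal_L$ to finitely generated $\fS$-modules $N$ that are killed by a
power of $p$, have no $u$-torsion, and carry a $\varphi$-linear $F$ with $\Xi N\subseteq\fS F(N)$
(\cite[\S2.3]{Ki}, \cite[\S5.2]{ALB}).
A homomorphism is an isomorphism on generic fibres if and only if the map of modules is
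bijective after inverting $u$ \cite[Prop.~1]{VZ}.

\subsection{Periods.}
Let $B=W(\Ocal_C^\flat)$, a prism with $B/I=\Ocal_C$. Choose
$\varepsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in\Ocal_C^\flat$ and set
$t=[\varepsilon^{1/p}]-1$. The element $\xi=\varphi(t)/t$ generates $I$. The next lemma is standard.

\begin{lem}\label{lem:periods}
We have $t=\sum_{i\ge0}p^i[t_i]$ with $v(t_i)=p^{n-1-i}\eta$.

Let $\cG$ be a $p$-divisible group of height $h$ over $\Ocal_C$, and let $M=M_B(\cG)$.
Dual bases of $\Hom(\cG,\mu_{p^\infty})$ and $\Hom(\QQ_p/\ZZ_p,\cG)$ induce linear maps
$X\colon B^h\to M$ and $Y\colon M\to B^h$ satisfying
\[
XY=t,\qquad F\circ X=\xi\, X\circ\varphi,\qquad Y\circ F=\varphi\circ Y.
\]
\end{lem}
\begin{proof}
Ghost components show that every Witt coordinate of $[1+x]-1$ is congruent to $x$ modulo $x^2$ in $\ZZ[x]$.
Taking $x=\varepsilon^{1/p}-1$, of valuation $p^{n-1}\eta$, gives the first claim.

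The modules of $\QQ_p/\ZZ_p$ and $\mu_{p^\infty}$ are $(B,\varphi)$ and $(B,\xi\varphi)$,
and $M_B$ is fully faithful \cite[\S4]{ALB}. The solutions of $\varphi(x)=\xi x$ in $B$ form the group $\ZZ_pt$.
So, after rescaling by $\ZZ_p^\times$, a generator of $\Hom(\QQ_p/\ZZ_p,\mu_{p^\infty})$
induces multiplication by $t$. This gives $YX=t$ and the two formulae for $F$.
Since $M$ is free of rank $h$ over a domain, $XY=t$ as well.
\end{proof}

\section{The filtration attached to a model}\label{sect:fil}
\subsection{The Rees group scheme.}\label{sect:rees}
Let $\cG_K$ be a $p$-divisible group over $K$ which extends to a $p$-divisible group $\cG$ over $\Ocal_L$.
By Tate's theorem, $\Delta$ acts semilinearly on $\cG$. It therefore acts linearly on the special fibre $\cG_k$ and on
\[
D=M_W(\cG_k).
\]
\emph{In this section and the next, we assume that $\cG_K[p^n]$ has a model $H$ over $R$.}

The Hopf algebras $\cM=\Ocal(\cG[p^n])$ and $\cN=\Ocal(H)\otimes_R\Ocal_L$ are
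$\Delta$-stable lattices in the same Hopf algebra over $L$.
Choose a basis $(f_i)$ of $\cM$ and integers $w_i$ such that the elements $\pi^{-w_i}f_i$ form a basis of $\cN$. Set
\[
S=\Ocal_L[T,T']/(TT'-\pi),\qquad
\cR=\bigoplus_{j\in\ZZ}(\cM\cap\pi^j\cN)\,T^{-j}\ \subseteq\ \cM[T^{\pm1}].
\]
Then $\cR$ is a free $S$-module with basis $(f_iT^{-w_i})$.
This basis shows that the construction commutes with tensor products of pairs of lattices.
Hence $\cR$ is a Hopf algebra, and $\bG=\Spec\cR$ is a finite locally free group scheme over $S$, killed by $p^n$.
Where $T$ is invertible, $\bG$ is the constant family with fibre $\cG[p^n]$.

\begin{lem}\label{lem:extend}
All homomorphisms $\ZZ/p^n\ZZ\to\cG[p^n]$ and $\cG[p^n]\to\mu_{p^n}$ over $\Ocal_C$ extend to
homomorphisms $\ZZ/p^n\ZZ\to\bG$ and $\bG\to\mu_{p^n}$ over $S\otimes_{\Ocal_L}\Ocal_C$.
\end{lem}
\begin{proof}
Both $H$ and its Cartier dual are finite over $R$, so their $C$-points are integral.
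Thus evaluation at a point sends $\cM\cap\pi^j\cN$ into $\Ocal_C\cap\pi^j\Ocal_C$,
and a character lies in $(\cM\cap\cN)\otimes\Ocal_C$.
\end{proof}

\subsection{The definition of the filtration.}
Let $\bG_0$ be the pullback of $\bG$ to $k[[T]]$, where $T'=\pi=0$, and let
$\bD=M_{W[[T]]}(\bG_0)$. Over $k((T))$ the group $\bG_0$ is constant. So base change to the
$p$-adic completion of $W((T))$ gives each $m\in\bD$ an \emph{expansion}
\[
\textstyle\sum_j\rho_j(m)\,T^{-j}\in(D/p^nD)((T)).
\]
\begin{defn}
For $j\in\ZZ$, let $D^j\subseteq D$ be the preimage of $\rho_j(\bD)$. For real $x$, set
$D^x=D^{\lceil x\rceil}$ and $D^{>x}=D^{\lfloor x\rfloor+1}$.
\end{defn}
Each $D^j$ is a lattice containing $p^nD$. The filtration is decreasing, because $\rho_j(Tm)=\rho_{j+1}(m)$.
The group $\Delta$ acts on $\cR$ fixing $T$. It thus acts linearly on $\bG_0$ and $\bD$, and it preserves each $D^j$.

\begin{lem}\label{lem:FV}
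We have $FD^j\subseteq D^{pj}$ and $VD^j\subseteq D^{j/p}$.
\end{lem}
\begin{proof}
The first inclusion follows from $\rho_{pj}(Fm)=F\rho_j(m)$. For the second, $V$ maps $\bD$ to $\varphi^*\bD$.
The coefficient of $T^{-j}$ in an element of $\varphi^*\bD$ is a combination of terms $\varphi^*\rho_i(m)$ with $pi\ge j$.
\end{proof}

\subsection{The action of tame inertia.}
Let $\theta\colon\Delta\to k^\times$ be the character $\gamma\mapsto\gamma\pi/\pi \bmod\pi$.
Since $\Ocal_L=R[\pi]$, the matrix expressing the elements $\pi^{-w_i}f_i$ in an $R$-basis of $\Ocal(H)$ is
$P(\pi)$, for some matrix $P(x)$ over $R[x]$. Put $Q(x)=P(\pi)^{-1}P(x)$, a matrix over $\Ocal_L[x]$.
Since $\Delta$ fixes $\Ocal(H)$, we get
\begin{equation}\label{eq:matrix}
\gamma f_i=\sum_l c_{li}(\gamma)f_l,\qquad
c_{li}(\gamma)=(\gamma\pi/\pi)^{w_i}\;\pi^{-(w_l-w_i)}\,Q_{li}(\gamma\pi).
\end{equation}
The $c_{li}(\gamma)$ lie in $\Ocal_L$, because $\Delta$ preserves $\cM$.
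The matrix of $\gamma$ on $\cR/T'\cR$ has entries $\ol{c_{li}(\gamma)}\,T^{w_l-w_i}$, and these vanish if $w_l<w_i$.

\begin{pro}\label{pro:tame}
The group $\Delta$ acts on $D^j/D^{j+1}$ through the character $[\theta]^j$.
\end{pro}
\begin{proof}
The matrix $Q(\gamma\pi)$ is the identity modulo $\pi$. So $\gamma$ multiplies the class of
$f_iT^{-w_i}$ in $\cR/(T,T')$ by $\theta(\gamma)^{w_i}$.
The substitution $T\mapsto\theta(\gamma)^{-1}T$ defines a semilinear automorphism $\sigma$ of $\cR/T'\cR$
with the same reduction modulo $T$. It acts on $\bD$ over the map of prisms $T\mapsto[\theta(\gamma)]^{-1}T$.
By base change to $T=0$, we have $\gamma m-\sigma m\in T\bD$ for all $m\in\bD$.
Applying $\rho_j$ proves the claim.
\end{proof}

\subsection{The action of wild inertia.}\label{sect:wild}
Suppose that $p\mid d$. Let $\ell\ge2$ be the largest value of $v(\gamma\pi-\pi)$ for $\gamma\neq1$, and set
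\[
Z=\{z\in\Delta: v(z\pi-\pi)\ge\ell\},\qquad b=[\Delta:Z],\qquad
\iota(z)=(z\pi-\pi)/\pi^{\ell}\bmod\pi .
\]
So $Z$ is the last nontrivial ramification group. It is normal, and $\iota$ embeds it in the additive group of $k$.
The next lemma is proved in Section \ref{sect:lemma}. The factor $b$ in it is what makes our final bounds independent of $L$.

\begin{lem}\label{lem:interp}
Let $Q\in\Ocal_L[x]$, and let $s\ge0$ be an integer such that $\pi^{-s}Q(\gamma\pi)\in\Ocal_L$ for all $\gamma\in\Delta$.
Then there is $q\in k[a]$ of degree at most $s/b$ such that $\pi^{-s}Q(z\pi)\equiv q(\iota(z))\bmod\pi$ for all $z\in Z$.
\end{lem}

\begin{pro}\label{pro:wild}
If $Z$ acts nontrivially on $D$, there is a $W$-linear endomorphism $\psi$ of $D$ such that
\[
\psi D^j\subseteq D^{j+d/p}\qquad\text{for all $j$,}
\]
and one eigenvalue of $\psi$ is a unit multiple of $\zeta_p-1$.
\end{pro}
\begin{proof}
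We have $\theta=1$ on $Z$. By \eqref{eq:matrix} and Lemma \ref{lem:interp}, for $w_l\ge w_i$ there is a polynomial $q_{li}$
of degree at most $(w_l-w_i)/b$ with $\ol{c_{li}(z)}=q_{li}(\iota(z))$ on $Z$. Put $q_{li}=0$ for $w_l<w_i$.
The matrix
\[
\bigl(T^{w_l-w_i}\,q_{li}(a/T^b)\bigr)_{l,i}
\]
has entries in $k[T,a]$. At $a=\iota(z)T^b$ it specialises to the matrix of $z$ on $\cR/T'\cR$.
The ring $k[T,a]/\prod_{z\in Z}(a-\iota(z)T^b)$ embeds in the product of these specialisations.
So, over this ring, the matrix defines an endomorphism of Hopf algebras.

Now consider the prism $(A,p)$ with
\[
A=W[T,a]\big/\bigl(T^ia^\nu:\ i+b\nu\ge d\bigr).
\]
The product $\prod_z(a-\iota(z)T^b)$ vanishes in $A/p$. We therefore have an endomorphism of $\bG_0$ over $A/p$,
and hence an endomorphism $\Phi$ of $\bD\otimes_{W[[T]]}A$.
For $z\in Z$, the substitution $a\mapsto[\iota(z)]T^b$ is a map of prisms $A\to W[T]/T^d$, and it carries $\Phi$ to $z$.
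Given $m\in\bD$, write $\Phi(m\otimes1)=\sum_\nu m_\nu\otimes a^\nu$ with $m_\nu\in\bD$. Then
\begin{equation}\label{eq:poly}
zm\equiv\textstyle\sum_\nu[\iota(z)]^\nu\,T^{b\nu}m_\nu \mod T^d\bD\qquad\text{for all }z\in Z.
\end{equation}

Let $\chi$ be a nontrivial character of $Z$ occurring in $D\otimes_WC$. It has order $p$. Choose $z_1\in Z$ outside $\ker\chi$, and set
\[
J=\ker\chi\cup\{z_1\},\qquad
\lambda_z=\prod_{z'\in J\setminus\{z\}}\bigl([\iota(z)]-[\iota(z')]\bigr)^{-1}\in W^\times,\qquad
\psi=\sum_{z\in J}\lambda_z\,z .
\]
By Lagrange interpolation, $\sum_{z\in J}\lambda_z[\iota(z)]^\nu=0$ for $0\le\nu<|J|-1=|Z|/p$.
So \eqref{eq:poly} gives $\psi\bD\subseteq T^{d/p}\bD$, which implies the required inclusions.
Since $\sum\lambda_z=0$, the operator $\psi$ acts on the $\chi$-eigenspace as $\lambda_{z_1}(\chi(z_1)-1)$.
\end{proof}

\section{Bounding the filtration via periods}\label{sect:per}
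\subsection{Lifting the filtration.}
Let $M=M_B(\cG_{\Ocal_C})$, with $X$ and $Y$ as in Lemma \ref{lem:periods}. The residue map $B\to W$ gives $M\otimes_BW=D$.
Fix $N\ge1$ with $N\eta\in\ZZ$. Choose $\pi^\flat=(\pi,\pi^{1/p},\dots)\in\Ocal_C^\flat$ and an $N$th root of it.
In this subsection and the next, indices run over $\frac1N\ZZ$, and $u^j$ stands for $[(\pi^\flat)^j]$.
An element $\sum p^i[x_i]$ of $B$ is divisible by $u^j$ exactly when all $v(x_i)\ge j$.
In particular, $B/u^j$ has no $p$-torsion, and $u$ is a nonzerodivisor on $B/p^n$.

Consider the prism
\[
\fA=B[[U,U']]/(UU'-u^{1/N}),\qquad T=U^N,\quad T'=U'^N,
\]
with ideal $(\xi)$. Its elements are the series $\sum_jc_jT^{-j}$ with $c_j\in u^{\max(j,0)}B$.
It maps to the prism $\fA_1$ of all series $\sum_jc_jT^{-j}$ with $c_j\in B$ tending $(p,u)$-adically to $0$ as $j\to+\infty$.
The ring $\fA/\xi$ is a local $S$-algebra, and we set $\bM=M_\fA(\bG)$.
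Since $T$ is invertible in $\fA_1$, every $m\in\bM$ has an expansion $\sum_j\rho_j(m)T^{-j}$ with coefficients in $M/p^nM$.
Let $M^j\subseteq M$ be the preimage of $\rho_j(\bM)$. These $B$-modules decrease with $j$.

\begin{lem}\label{lem:lift}
The modules $M^j$ have the following properties.
\begin{enumerate}
\item The image of $M^j$ in $D$ is $D^j$.
\item We have $X(B^h)\subseteq M^0$, and $Y(M^j)\subseteq(p^n,u^j)B^h$ for $j\ge0$.
\item If $j>0$, $x\in M$, and $u^jx\in M^0$, then $x\in M^{-j}$.
\end{enumerate}
\end{lem}
\begin{proof}
Base change along the surjection $\fA\to W[[U]]$, $U'\mapsto0$, maps $\bM$ onto $\bD\otimes_{W[[T]]}W[[U]]$.
This map respects expansions, which gives (1).

By Lemma \ref{lem:extend}, there are maps $(\fA/p^n)^h\to\bM\to(\fA/p^n)^h$ that induce $X$ and $Y$ on expansions.
The description of the elements of $\fA$ now gives (2).

For (3), choose $m\in\bM$ with $\rho_0(m)=u^jx$. We first arrange that its other coefficients vanish.
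Define $\fA'$ and $\fA'_1$ as above, with $B$ replaced by the $(p,u)$-adic completion of $B[s^{\pm1}]$.
There are two maps of prisms $\fA\to\fA'$: the inclusion, and $(U,U')\mapsto(sU,s^{-1}U')$.
Since $\cR$ is graded, the two pullbacks of $\bG$ are isomorphic, and over $\fA_1'/\xi$ the isomorphism is the identity of the constant family.
Pulling $m$ back along the second map, we get an element of $\bM\otimes_\fA\fA'$ with expansion
$\sum_i\rho_i(m)s^{-Ni}T^{-i}$. Apply to it the $\fA$-linear map $\fA'\to\fA$ that takes the coefficient of $s^0$.
The result is an element of $\bM$ whose expansion is the constant $u^jx$. We call it $m$ again.

Since $u^j=T^jT'^j$, the element $m$ vanishes in $(\bM\otimes\fA_1)/T'^j=(\bM/T'^j\bM)[1/U]$.
Now $U$ is a nonzerodivisor on $\fA/T'^j$, and $\fA/(T'^j,U)=(B/u^{1/N})[U']/U'^{Nj}$ has no $p$-torsion.
So the map $f$ of \eqref{eq:res} is injective modulo $(T'^j,U)$, and consequently $U$ is a nonzerodivisor on $\bM/T'^j\bM$.
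Hence $m=T'^jm'$ for some $m'\in\bM$. The expansion of $m'$ is $xT^j$.
\end{proof}

\subsection{The main inclusion.}
The identity $XY=t$ is commonly used to compare lattices through the valuation of $t$ modulo $p$.
Here we use instead the last coordinate $t_{n-1}$, whose valuation is $p^{n-1}$ times smaller.

\begin{pro}\label{pro:key}
We have $D^{>\eta}\subseteq pD^{-\eta}$. If $p=2$ and $n\ge2$, we also have $D^{>3\eta}\subseteq4D^{-3\eta}$.
\end{pro}
\begin{proof}
Let $\beta>0$, $\alpha=\beta+\frac1N$, and $1\le i\le n$. Suppose that some $g,c\in B$ satisfy
\begin{equation}\label{eq:gt}
gt\equiv p^{n-i}u^\beta+p^nc\mod u^\alpha .
\end{equation}
We claim that $D^{>\beta}=D^\alpha$ is contained in $p^iD^{-\beta}$.

Take $z\in M^\alpha$. By Lemma \ref{lem:lift}(2), we have $Yz\equiv p^ny \bmod u^\alpha$ for some $y\in B^h$.
Applying $gX$ gives $gtz\equiv p^ngXy \bmod u^\alpha M$.
We substitute \eqref{eq:gt} and cancel $p^{n-i}$, which is allowed in $M/u^\alpha M$. This gives
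\[
u^\beta z\equiv p^i\,(gXy-cz)\mod u^\alpha M .
\]
Since $M/u^\beta M$ has no $p$-torsion, $gXy-cz=u^\beta x$ for some $x\in M$.
Both $Xy$ and $z$ lie in $M^0$, so $x\in M^{-\beta}$ by Lemma \ref{lem:lift}(3).
Finally $z\equiv p^ix \bmod u^{1/N}M$, and Lemma \ref{lem:lift}(1) proves the claim.

It remains to check \eqref{eq:gt}. By Lemma \ref{lem:periods}, $t\equiv p^{n-1}[t_{n-1}] \bmod (p^n,u^{p\eta})$, and $v(t_{n-1})=\eta$.
Since $\frac1N\le\eta$, this gives \eqref{eq:gt} for $(i,\beta)=(1,\eta)$.
If $p=2$ and $n\ge2$, let $\omega=t_{n-2}/t_{n-1}$, which has valuation $\eta$. Modulo $(2^n,u^{4\eta})$ we have
\[
t\equiv2^{n-2}[t_{n-1}]([\omega]+2),\qquad\text{so}\qquad([\omega]-2)\,t\equiv2^{n-2}[t_{n-1}\omega^2].
\]
This gives \eqref{eq:gt} for $(i,\beta)=(2,3\eta)$.
\end{proof}

\subsection{The constraints on inertia.}
We now combine this inclusion with the results of Section \ref{sect:fil}.

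\begin{thm}\label{thm:BT}
Assume that $\cG_K[p^n]$ has a model over $R$ and that $\Delta$ acts faithfully on $\cG_k$.
\begin{enumerate}
\item If $p$ is odd and $\delta<\frac{p-2}{2p}$, or if $p=2$ and $\delta<\frac18$, then $p\nmid d$.
\item If $p\nmid d$, every character of $\Delta$ occurring in $D$ has the form $[\theta]^j$ with $|j|\le d\delta$.
\item If $d=6$ and $p\equiv5\bmod6$, then $\delta\ge\frac16(1+\frac1p)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Suppose that $p\mid d$, and take $\psi$ as in Proposition \ref{pro:wild}. If $p$ is odd, then $(p-2)d/p>2\eta$, so
\[
\psi^{p-2}D^{-\eta}\subseteq D^{>\eta}\subseteq pD^{-\eta}.
\]
Thus $p$ divides every eigenvalue of $\psi^{p-2}$. But $p$ does not divide $(\zeta_p-1)^{p-2}$.
If $p=2$, then $n\ge2$ and $d/2>4\eta$, so
\[
\psi D^{-3\eta}\subseteq D^{>\eta}\subseteq2D^{-\eta},\qquad
\psi D^{-\eta}\subseteq D^{>3\eta}\subseteq4D^{-3\eta}.
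\]
Thus $8$ divides every eigenvalue of $\psi^2$. But one of them is $4$ times a unit.

(2) By Proposition \ref{pro:key}, $D^{-\eta}/pD^{-\eta}$ is a quotient of $D^{-\eta}/D^{>\eta}$.
By Proposition \ref{pro:tame}, it involves only characters $\theta^j$ with $|j|\le\eta$.
Since $p\nmid d$, the characters of $D$ can be read off from any stable lattice modulo $p$.

(3) Suppose that $\eta<1+\frac1p$. By (2), we have $D=D_0\oplus D_+\oplus D_-$, where $\Delta$ acts on the summands by $1$, $[\theta]$, and $[\theta]^{-1}$.
The operators $F$ and $V$ exchange $D_+$ and $D_-$. By faithfulness both are nonzero, and so $\eta\ge1$.
Proposition \ref{pro:key} now reads $D^2\subseteq pD^{-1}$.

By Proposition \ref{pro:tame}, the filtration on $D_\pm$ jumps only at indices congruent to $\pm1$ modulo $6$.
Hence $D^j\cap D_+$ is the same lattice $\Lambda$ for $j=-1,0,1$, and $D^0\cap D_-=D^2\cap D_-$.
Using Lemma \ref{lem:FV} and $p=FV$, we obtain
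\begin{equation}\label{eq:two}
F^2\Lambda\subseteq D^2\cap D_+\subseteq p\Lambda,\qquad
D^0\cap D_-\subseteq FV(D^{-1}\cap D_-)\subseteq F\Lambda .
\end{equation}

We pass to the prism $(\ol B,p)$, where $\ol B=B/u$ and $\ol B/p=\Ocal_C^\flat/\pi^\flat=\Ocal_C/\pi$.
Over $\Ocal_C/\pi$ the group $\cG$ is the pullback of $\cG_k$, so $M\otimes_B\ol B=D\otimes_W\ol B$.
Likewise, the module of $\bG$ over the prism $\ol B[[T]]$, where $T'=0$, is $\bD\otimes\ol B[[T]]$.
By Lemma \ref{lem:extend}, $X$ and $Y$ extend to maps between this module and $(\ol B/p^n)[[T]]^h$.
The coefficients of $T^{-1}$ and of $T^0$ then show that
\[
Y(D^1)\subseteq p^n\ol B^h,\qquad X(\ol B^h)\subseteq D^0\otimes\ol B .
\]

Let $x$ belong to a basis of $\Lambda$, and write $Yx=p^n(y_1,\dots,y_h)$.
Since $F^2x\in p\Lambda$, we have $\varphi^2(y_l)\in p\ol B$. So $y_l \bmod p$ has valuation at least $1/p^2$.

Let $x_l^\pm$ be the components in $D_\pm\otimes\ol B$ of the image under $X$ of the $l$th basis vector.
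Then $x_l^+\in\Lambda\otimes\ol B$. Since $\xi\in p\ol B$, \eqref{eq:two} gives $Fx_l^+=\xi x_l^-\in pF\Lambda\otimes\ol B$.
So $\varphi$ sends the coordinates of $x_l^+$ in the basis of $\Lambda$ into $p\ol B$. Modulo $p$, these coordinates therefore have valuation at least $1/p$.

The $D_+$-component of the identity $tx=XYx$ is
\[
tx=p^n\textstyle\sum_l y_l\,x_l^+ .
\]
Since $\eta\ge1$, we have $t\equiv p^n[t_n]\bmod p^{n+1}\ol B$. Comparing the coefficients of $x$, we find
$\eta/p=v(t_n)\ge1/p+1/p^2$. This contradicts $\eta<1+\frac1p$.
\end{proof}

\section{Finite flat models of the $r$-torsion of the Picard group}\label{sect:group}
From now on $K$ may have either characteristic.

\subsection{The semistable case.}
The next statement is not new. Its prime-to-$p$ part is in \cite[IX]{SGA7}, and for the $p$-part in
mixed characteristic see \cite{Gu}. We include a short proof, based on Raynaud's decomposition of $1$-motives \cite{Ra}.

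\begin{pro}\label{pro:sst}
Let $A_K$ be a semistable abelian variety and $r\ge1$. Then $A_K[r]$ has a model if and only if $r$ divides the monodromy pairing.
\end{pro}
\begin{proof}
Uniformisation (\cite[Ch.~III]{FC}, \cite[\S4]{Ra}) provides an extension $\wt A$ of an abelian $R$-scheme by a split torus $\mathbb T$,
a lattice $\Lambda$, and a homomorphism $q\colon\Lambda\to\wt A(K)$, such that $A_K[r]$ is the quotient sheaf
\[
G(q)=\{(y,g)\in\Lambda\times\wt A_K: g^r=q(y)\}\big/\{(ry,q(y)):y\in\Lambda\}.
\]
The monodromy pairing $\langle\,,\rangle$ is the induced map $\Lambda\to\wt A(K)/\wt A(R)=\Hom(X^*(\mathbb T),\ZZ)$.
Fix a uniformiser $\pi_K$ of $R$. Define $q_2\colon\Lambda\to\mathbb T(K)$ by $\chi(q_2(y))=\pi_K^{\langle y,\chi\rangle}$, and write $q=q_1q_2$.
Then $q_1$ takes values in $\wt A(R)$, so $G(q_1)$ has a model.
If $r$ divides the pairing, then $q_2$ is an $r$th power, and $G(q)\cong G(q_1)$.

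Conversely, suppose that $G(q)$ has a model. The pairs $((y,g),(y,g_1))$ with $g/g_1\in\mathbb T$ form a subgroup of $G(q)\times G(q_1)$,
which maps onto $G(q_2)$. So $G(q_2)$ has a model. Pull it back along $y\in\Lambda$ and push it out along $\chi\in X^*(\mathbb T)$.
We find that the Kummer extension of $\ZZ/r\ZZ$ by $\mu_r$ with class $\pi_K^{\langle y,\chi\rangle}$ has a model $H$.
Let $H'$ be the closure of $\mu_r$ in $H$. Points and characters of finite flat group schemes extend, so we have maps
$\ZZ/r\ZZ\to H/H'$ and $H'\to\mu_r$ which are the identity over $K$. They turn $H$ into an extension of $\ZZ/r\ZZ$ by $\mu_r$ over $R$.
The Kummer class is therefore that of a unit, and $r$ divides $\langle y,\chi\rangle$.
\end{proof}

\subsection{The criterion for abelian varieties.}
We can now remove the hypothesis of semistability.

\begin{thm}\label{thm:ab}
Let $r$ be admissible for $K$, and let $A_K$ be any abelian variety over $K$.
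Then $A_K[r]$ has a model if and only if $A_K$ is semistable and $r$ divides its monodromy pairing.
\end{thm}
\begin{proof}
By Proposition \ref{pro:sst}, it suffices to show that $A_K$ is semistable if $A_K[r]$ has a model.
A model of $A_K[r']$ is \'etale, so the Galois action on $A_K[r']$ is trivial.
If $r'\ge3$, this implies semistability by Raynaud's criterion \cite[IX, 4.7]{SGA7}.
In the other cases $\delta$ is finite, so $\cha(K)=0$ and $n\ge1$.

We recall the following from \cite[IX, \S\S2--4]{SGA7} and \cite[\S5]{De}.
There is a smallest extension $L/K$ over which $A_K$ is semistable. It is Galois, and its group $\Delta$
acts faithfully on the semiabelian variety $\mathcal A^0_k$, the identity component of the special fibre of the N\'eron model $\mathcal A$ over $\Ocal_L$.
The finite parts of the groups $\mathcal A^0[p^i]$ form a $p$-divisible group $\cG$ over $\Ocal_L$ with special fibre $\mathcal A^0_k[p^\infty]$.
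Its generic fibre descends to a subgroup $\cG_K$ of $A_K[p^\infty]$.

So $\cG_K[p^n]$ has a model, $\Delta$ acts faithfully on $\cG_k$, and Theorem \ref{thm:BT} applies.
Moreover, each element of $\Delta$ acts on the toric part and on the abelian quotient of $\mathcal A^0_k$.
Its characteristic polynomial on $D$ therefore lies in $\ZZ[x]$ (see \cite[Ch.~V]{Dem} for the abelian quotient).
We must show that $d=1$.

Suppose that $r'=2$, so $p$ is odd. Each $\gamma\in\Delta$ acts trivially modulo $2$ on the $2$-adic Tate module of $\mathcal A_k^0$.
Then $\gamma^2$ is trivial modulo $4$, and $\gamma^2=1$ by Minkowski's lemma. So $\Delta$ is tame, hence cyclic, and $d\le2$.
If $d=2$, Theorem \ref{thm:BT}(2) gives $1\le2\delta$, contrary to \eqref{eq:adm}.

Suppose that $r'=1$. For odd $p$ we have $\tau_p\le\frac{p-2}{2p}$. So, for every $p$, Theorem \ref{thm:BT}(1) shows that $\Delta$ is tame.
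Let $\gamma$ be a generator, and identify $[\theta(\gamma)]$ with $\exp(2\pi i/d)$.
By Theorem \ref{thm:BT}(2) and $\delta<\frac14$, all eigenvalues of $\gamma$ on $D$ have positive real part.
The set of these eigenvalues is stable under conjugation over $\QQ$.
For $m\ne1,6$, there is a primitive $m$th root of unity $\exp(2\pi ia/m)$ with real part at most $0$. Indeed, take
$a=1$ if $m=2$, $a=(m-1)/2$ if $m$ is odd, $a=m/2-1$ if $4\mid m$, and $a=m/2-2$ in the remaining cases.
Hence $d$ is $1$ or $6$. If $d=6$, then $p\ge5$, and parts (2) and (3) of Theorem \ref{thm:BT} give $\delta\ge\tau_p$, contrary to \eqref{eq:adm}.
\end{proof}

\subsection{The criterion for $\Pic_{C_K}[r]$.}
Let $C_K$ have genus $g\ge2$, and let $L$ be the smallest extension over which it is semistable.
Let $c\ge0$ be the greatest common divisor of the signed numbers of edges shared by two circuits in the dual graph over $\Ocal_L$.

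\begin{cor}\label{cor:curves}
If $r$ is admissible for $K$, conditions {\rm(A)} and {\rm(B)} of \S\ref{sect:question} are equivalent.

More generally, let $K'/K$ be a finite extension for which $r$ is admissible.
Then $\Pic_{C_K}[r]$ acquires a model over $\Ocal_{K'}$ if and only if $K'$ contains $L$ and $r/\gcd\{r,c\}$ divides $[K':L]$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:ab} to the jacobian, and use \S\ref{sect:graphs}.
Passing from $L$ to $K'$ multiplies the monodromy pairing by $[K':L]$.
\end{proof}

\begin{rem}
If $r'\ge3$, then $r$ is admissible for every $K'$. So the least degree of an extension over which a model exists is $[L:K]\,r/\gcd\{r,c\}$.
This extends the formula for the invariant $m_2$ of \cite[\S5]{Ch} to wildly ramified curves and to these multiples $r$ of $p$.
\end{rem}

\subsection{Examples: the bounds are optimal.}
Assume $\cha(K)=0$. We construct models by means of Breuil--Kisin lattices.
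Lattices of a similar shape appear in the study of models of $\mu_{p^n}$ in \cite{MRT}.

\begin{lem}\label{lem:twist}
Let $n\ge1$. Let $E_0$ be an elliptic curve over $R$ with an automorphism of order $d\ge2$, where $p\nmid d$. Assume one of the following.
\begin{enumerate}
\item[{\rm(O)}] We have $p\equiv1\bmod d$, $E_0[p^\infty]\cong\mu_{p^\infty}\times\QQ_p/\ZZ_p$, and $\delta\ge\frac1d$.
\item[{\rm(S)}] We have $d\ge3$, $p\equiv-1\bmod d$, and $\delta\ge\frac1d(1+\frac1p)$.
\end{enumerate}
Then the generic fibre of $E_0$ has a twist $E$, by a character of order $d$, such that $E[p^n]$ has a model. The curve $E$ is not semistable.
\end{lem}
\begin{proof}
Let $L=K(\pi)$, where $\pi^d$ is a uniformiser of $K$. We use \S\ref{sect:BK}. We have $\Xi\in u^{de}+p\fS$, and $\Delta$ acts on the prism $\fS$ by $u\mapsto[\theta(\gamma)]u$.
The module $M=M_\fS(E_0[p^\infty])$ comes from $W[[u^d]]$. It therefore has a $\Delta$-invariant basis $\be_1,\be_2$
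of eigenvectors for the automorphism, whose eigenvalues are mutually inverse primitive $d$th roots of unity.
In case (S), $F$ exchanges the two eigenlines. Since $\det F$ is a unit times $\Xi$, we may assume that, up to units,
\[
\text{(O)}\quad F\be_1=\be_1,\quad F\be_2=\Xi\be_2;\qquad\qquad
\text{(S)}\quad F\be_1=\be_2,\quad F\be_2=\Xi\be_1 .
\]
In case (O), set $a_i=p^{n-1-i}$ and $b_i=-p^i$ for $0\le i<n$. In case (S), set
\[
(a_0,b_0,a_1,b_1,\dots,a_{n-1},b_{n-1})=(p^{n-1},\dots,p,1,-1,-p,\dots,-p^{n-1}).
\]
Let $N\subseteq(M/p^nM)[1/u]$ be the $\fS$-module generated by all $p^iu^{a_i}\be_1$ and $p^iu^{b_i}\be_2$.
The inclusions $F(N)\subseteq N$ and $\Xi N\subseteq\fS F(N)$ follow from the inequalities
\begin{align*}
\text{(O)}\quad&0\le pa_i-a_i\le de,&&0\le b_i-pb_i\le de,&&a_i\ge pa_{i+1},&&pb_i\ge b_{i+1};\\
\text{(S)}\quad&0\le pa_i-b_i\le de,&&0\le a_i-pb_i\le de,&&b_i\ge pa_{i+1},&&pb_i\ge a_{i+1}.
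\end{align*}
In case (O) these amount to $de\ge p^{n-1}(p-1)$, which is our assumption.
In case (S) with $n\ge2$ they amount to $de\ge p^{n-2}(p^2-1)$, which is again our assumption.
In case (S) with $n=1$ they amount to $de\ge p+1$. This follows from $de\ge p-\frac1p$, because $d\nmid p$.

Modulo $d$, all the $a_i$ are equal to one of $\pm1$, and all the $b_i$ are equal to its opposite.
So we may twist the action of $\Delta$ by an isomorphism from $\Delta$ to the group generated by the automorphism,
in such a way that $\Delta$ fixes the generators of $N$. Let $E$ be the corresponding twist.

The modules $N$ and $M/p^nM$ embed equivariantly in their sum, and both embeddings become bijective after inverting $u$.
By \S\ref{sect:BK}, $N$ defines a finite flat model $G$ of $E[p^n]_L$ over $\Ocal_L$, to which the action of $\Delta$ extends.
This action is trivial on $N/uN$, hence on the special fibre of $G$. Since $p\nmid d$, the $\Ocal_L$-module $\Ocal(G)$ has a basis of invariants.
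Thus $\Spec\Ocal(G)^\Delta$ is a model of $E[p^n]$.
Finally, inertia acts on the prime-to-$p$ Tate modules of $E$ through a group of order $d$, so $E$ is not semistable.
\end{proof}

\begin{pro}\label{pro:sharp}
Let $p\ge5$, and suppose that $r$ is not admissible for $K$. Then there is a curve $C_K$ of genus $2$ which is not semistable and for which $\Pic_{C_K}[r]$ has a model.
\end{pro}
\begin{proof}
If $r'=2$ or $n=0$, take $d=2$, and let $E_0$ be the canonical lift of an ordinary elliptic curve over $k$.
Otherwise, take $d=6$ and $E_0\colon y^2=x^3+1$. When $p\equiv1\bmod6$, this curve is ordinary, and its automorphisms split its $p$-divisible group.
For $n\ge1$, the hypotheses of Lemma \ref{lem:twist} hold because $r$ is not admissible, and we let $E$ be the resulting twist.
For $n=0$, let $E$ be the ramified quadratic twist.

Perturbing a Weierstrass equation of $E$ and using Krasner's lemma, we find an elliptic curve $E'$ over $K$ with $j(E')\ne j(E)$ and $E'[4p^n]\cong E[4p^n]$.
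Let $J$ be the quotient of $E\times E'$ by the graph of the induced isomorphism $E[2]\cong E'[2]$.
This isomorphism is Galois equivariant and does not come from a geometric isomorphism of curves.
So $J$ is the jacobian of a curve $C_K$ of genus $2$ \cite[Prop.~3]{HLP}.
It is not semistable, and $J[p^n]\cong E[p^n]^2$ has a model.
If $d=2$, the Galois group acts on $(E\times E')[4]$ through $\pm1$. It then acts trivially on the subquotient $J[2]$, which therefore has a model too.
\end{proof}

\begin{exa}
The table gives the largest $e$ for which (A) and (B) are equivalent for all curves when $r=p^n$. A dash means that there is none.
\begin{center}
\begin{tabular}{|c|cccc|}
\hline
 &$p=5$&$p=7$&$p=11$&$p=13$\\
\hline
$n=1$&--&--&1&1\\
$n=2$&3&6&19&25\\
$n=3$&19&48&219&337\\
\hline
\end{tabular}
\end{center}
For $n=1$, the condition $\delta<\tau_p$ is equivalent to $p>6e+1$ in both congruence classes of $p$, because $e$ is an integer.
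For elliptic curves with potentially good reduction, where $[L:K]\le6$, this condition is already sufficient by Conrad's theorem \cite{Co}.
\end{exa}

\begin{rem}\label{rem:small}
Lemma \ref{lem:twist} also applies to $y^2=x^3+x$ with $(p,d)=(3,4)$, and to $y^2+y=x^3$ with $(p,d)=(2,3)$.
So the conclusion of Theorem \ref{thm:ab} fails for $r=3^n$ when $\delta\ge\frac13$, and for $r=2^n$ when $\delta\ge\frac12$.
We leave open the ranges $\frac16\le\delta<\frac13$ for $p=3$ and $\frac18\le\delta<\frac12$ for $p=2$.
For a given $K$, they contain at most one and two values of $n$ respectively.
\end{rem}

\section{The proof of the interpolation lemma}\label{sect:lemma}
We use the notation of \S\ref{sect:wild}. The argument takes a divided difference at well distributed points,
as is customary in the theory of integer-valued polynomials (see \cite{Bh}).

\begin{proof}[Proof of Lemma \ref{lem:interp}]
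Put $f(\gamma)=\pi^{-s}Q(\gamma\pi)$ and $j=\lfloor s/b\rfloor+1$. We need a polynomial of degree less than $j$.
If $j\ge|Z|$, Lagrange interpolation provides one. Otherwise, it is enough to prove that
\begin{equation}\label{eq:dd}
\sum_{z\in J}\frac{\ol{f(z)}}{\prod_{z'\in J\setminus\{z\}}(\iota(z)-\iota(z'))}=0
\end{equation}
for every subset $J$ of $Z$ with $j+1$ elements. Indeed, the polynomial that interpolates $\ol f$ at $j$ points of $Z$ then agrees with $\ol f$ at every other point.

Let $\Sigma\subseteq\Delta$ consist of $J$ together with $j$ elements from each nontrivial coset of $Z$. For $\gamma\in\Sigma$, set
$\Pi_\gamma=\prod_{\gamma'\in\Sigma\setminus\{\gamma\}}(\gamma\pi-\gamma'\pi)$.
Divided differences of an integral polynomial at integral points are integral. So
\begin{equation}\label{eq:int}
\sum_{\gamma\in\Sigma}f(\gamma)/\Pi_\gamma\in\pi^{-s}\Ocal_L .
\end{equation}
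For $\gamma\notin Z$, the integer $i(\gamma)=v(\gamma\pi-\pi)$ depends only on the coset $\gamma Z$, and $1\le i(\gamma)<\ell$.
Let $\kappa$ be the sum of these integers over the $b-1$ nontrivial cosets, and set $c=j(\ell+\kappa)$. Then $c\ge jb>s$.
Counting the factors of $\Pi_\gamma$ coset by coset, we find
\[
v(\Pi_\gamma)=c\quad\text{for }\gamma\in J,\qquad\qquad
v(\Pi_\gamma)=c-\ell+i(\gamma)<c\quad\text{for }\gamma\in\Sigma\setminus J .
\]
Multiply \eqref{eq:int} by $\pi^c$ and reduce modulo $\pi$. The sum becomes zero, and only the terms indexed by $J$ survive.

For $z\in J$ and $\gamma'\notin Z$, the ratio $(z\pi-\gamma'\pi)/(\pi-\gamma'\pi)$ is congruent to $1$ modulo $\pi$.
So $\pi^{-c}\Pi_z$ reduces to $\prod_{z'\in J\setminus\{z\}}(\iota(z)-\iota(z'))$ times a nonzero constant independent of $z$.
This proves \eqref{eq:dd}.
\end{proof}

\end{document}
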